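# An Energy Proof of Boundary Regularity for the Ricci Equation, with an Application to Geometric Convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of a theorem of Anderson, Katsuda, Kurylev, Lassas and Taylor: Ricci bounds on a manifold and on its boundary, together with a Lipschitz bound on the mean curvature, place the metric in the Zygmund class $C^2_*$ up to the boundary. In suitable unknowns the metric solves a single coercive system. One $L^2$ comparison argument, repeated, then doubles its Hölder exponent until the exponent reaches 2. The proof needs less initial regularity than the original one. The same comparison yields their compactness theorem without a blow-up argument.

## 1. Introduction

Our purpose is to give a short proof of the boundary regularity theorem [AKKLT, Theorem 2.1], and to deduce from it, by a direct construction, the compactness theorem [AKKLT, Theorem 3.1]. These two results underlie the treatment of Gel'fand's inverse problem in that paper, which we do not revisit.

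The interior theory goes back to [DTK]; rough metrics are treated in [T, Chapter III]. In harmonic coordinates, Bochner's formula becomes an elliptic system for the metric:
$$
\Delta g^{i\ell}=2\operatorname{Ric}^{i\ell}+2\langle\nabla^2x^i,\nabla^2x^\ell\rangle. \tag{1.0.1}
$$
The authors of [AKKLT] worked in boundary harmonic coordinates, with Dirichlet conditions for the tangential components and Neumann conditions for the components $g^{\ell n}$. They solve these problems one after another, in three stages of decreasing initial regularity. Some of the Neumann data involve the trace of $\nabla g^{nn}$, and the proof calls on layer potentials, nontangential maximal functions, paraproducts, Besov and bmo spaces, and interpolation. The later papers [Cz] and [Kn], under other curvature hypotheses, also pass through separate Dirichlet and Neumann problems.

We keep the coordinates and the division of boundary conditions from [AKKLT], but use as unknowns the lapse, the shift and the induced metric of the level sets of $x^n$. For the lapse, the Neumann condition is just the weak definition of mean curvature. For the shift, harmonicity of the coordinates supplies a flux whose normal component vanishes identically. No trace of a derivative is ever taken, and the equations form one coercive system for a function in $H^{1,2}$.

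This system is handled by the classical methods of Morrey, Campanato and Ladyzhenskaya–Ural'tseva; see [Gi] and [LU]. If the solution has Hölder exponent $s$, freezing the coefficients produces an error of order $2s$. The case $s=1$ gives exactly $C^2_*$, so the endpoint needs no separate argument.

The compactness proof in [AKKLT] follows [An], using a blow-up and the splitting theorem. We instead estimate the metric in normal coordinates and construct harmonic charts directly. For interior points, Jacobi field estimates of the kind we use are due to Brocks (see [Br]) and Dai–Wei [DW], and an effective version of the harmonic radius bound of [AC] appears in [Po].

Regularity is proved in §2 and compactness in §3. The elliptic estimates are proved in §4, which is independent of both. We use no result of [AKKLT].

**Remark.** Greek indices run from $1$ to $n-1$, and $x=(x',x^n)$. We put
$$
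\mathbb R^n_+=\{x^n\ge0\},\qquad D_r(x)=B_r(x)\cap\mathbb R^n_+,\qquad \|f\|_{x,r}^2=r^{-n}\int_{D_r(x)}|f|^2,
$$
and omit the center when it is understood. Function spaces are local: they refer to compact subsets, which may meet $\{x^n=0\}$. A continuous function $f$ belongs to $C^1_*$ if $|f(x+y)+f(x-y)-2f(x)|\le C|y|$, and to $C^2_*$ if $\nabla f\in C^1_*$. For $0<\beta<1$ we have $C^\beta_*=C^\beta$.

## 2. Boundary regularity

Let $\mathcal B\subset\mathbb R^n$ be a ball centered at $0$. Put $\Omega=\mathcal B\cap\{x^n>0\}$, $\Sigma=\mathcal B\cap\{x^n=0\}$ and $\overline\Omega=\Omega\cup\Sigma$. Consider a metric $g$ on $\overline\Omega$, inducing $h$ on $\Sigma$, such that for some $\sigma\in(0,1)$
$$
g_{jk}\in C^\sigma(\overline\Omega)\cap H^{1,2}(\Omega),\qquad h_{\alpha\beta}\in H^{1,2}(\Sigma), \tag{2.0.1}
$$
$$
\operatorname{Ric}^\Omega\in L^\infty(\Omega),\qquad \operatorname{Ric}^\Sigma\in L^\infty(\Sigma),\qquad H\in\operatorname{Lip}(\Sigma). \tag{2.0.2}
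$$
The Ricci tensors are distributions of the form $\partial\Gamma+\Gamma\Gamma$, with $\Gamma\in L^2$. The mean curvature $H$ is the trace of the Weingarten map for the inward normal; its meaning at this regularity is explained in §2.1.

A $C^1$ coordinate system $(u^1,\dots,u^n)$ with values in $\mathbb R^n_+$ is *boundary harmonic* if $\Delta u^j=0$, $u^n|_\Sigma=0$, and each $v^\alpha=u^\alpha|_\Sigma$ is harmonic for $h$.

**Theorem 2.1.** *Assume (2.0.1)–(2.0.2). Each point of $\Sigma$ has a neighborhood carrying boundary harmonic coordinates, and in any such coordinates $g_{jk}\in C^2_*$ up to the boundary.*

*If the coordinates range over $D_1(0)$, the $C^2_*$ norm on $D_{1/4}(0)$ is bounded in terms of $n$, $\sigma$, the $C^\sigma$ norms of $g$ and $g^{-1}$, and the norms in (2.0.2), all taken on $D_1(0)$. The same holds for harmonic coordinates on an interior ball.*

In [AKKLT] the first condition in (2.0.1) is replaced by $g_{jk}\in H^{1,p}(\Omega)$, $p>n$. That is a stronger assumption, by Sobolev embedding, so Theorem 2.1 contains their theorem.

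We reduce the theorem to the following statement, proved in §4.2. Fix a subspace $V\subset\mathbb R^\nu$. A *test function* on a relatively open set $O\subset\mathbb R^n_+$ is a smooth map $O\to\mathbb R^\nu$ with compact support, whose values on $\{x^n=0\}$ lie in $V$.

**Proposition 2.2.** *Let $U\in C^\sigma\cap H^{1,2}(O;\mathbb R^\nu)$, $\Psi\in C^2_*$ and $f\in\operatorname{Lip}$. Suppose $U-\Psi$ takes values in $V$ on $\{x^n=0\}$, and*
$$
\int (A\nabla U-f)\cdot\nabla\varphi=\int F\cdot\varphi \tag{2.0.3}
$$
*for all test functions $\varphi$. Here $A(x)$ is a linear map on $\nu\times n$ matrices, and*
$$
\begin{gathered}
A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |A|\le\Lambda,\qquad |A(x)-A(y)|\le\Lambda|U(x)-U(y)|,\\
|F|\le\Lambda(1+|\nabla U|^2).
\end{gathered}
$$
*Then $U\in C^2_*$. Its norm on a compact subset of $O$ is bounded in terms of the two sets, $\nu,\sigma,\Lambda$, $\|U\|_{C^\sigma}$, $\|\Psi\|_{C^2_*}$ and $\|f\|_{\operatorname{Lip}}$.*

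The set $O$ need not meet $\{x^n=0\}$, so interior regularity is included.

### §2.1: Weak form of the curvature hypotheses

Let $\mathcal E=C^0(\overline\Omega)\cap H^{1,2}(\Omega)$. This is an algebra, stable under composition with smooth functions. Its elements can be approximated by smooth functions simultaneously in the uniform and $H^{1,2}$ norms. For vector fields $X,Y$ with components in $\mathcal E$, one of them compactly supported in $\overline\Omega$, set
$$
I(X,Y)=\int_\Omega\bigl[\operatorname{Ric}(X,Y)+\operatorname{Tr}(\nabla X\circ\nabla Y)-\operatorname{div}X\,\operatorname{div}Y\bigr]\,dV.
$$
The next lemma is Yano's integral formula [Y] at this regularity.

**Lemma 2.1.1.** *If $X$ or $Y$ vanishes on $\Sigma$, then $I(X,Y)=0$.*

*Proof.* By symmetry and a cutoff, assume that $Y$ has compact support and vanishes on $\Sigma$. Extending $Y$ by zero and translating it inward, we may assume its support lies in $\Omega$. If $g,X,Y$ are smooth, the integrand is the divergence of $\nabla_XY-(\operatorname{div}Y)X$, so $I=0$.

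In general, write $\operatorname{Ric}=\partial\Gamma+\Gamma\Gamma$ and move the derivative onto $X^jY^k\sqrt{\det g}$. The resulting expression for $I$ is continuous in $g,X,Y\in\mathcal E$, so the claim follows by mollification. ∎

Now let $N=\nabla x^n/|\nabla x^n|$, and put
$$
Z=\nabla_NN-(\operatorname{div}N)N\in L^2,\qquad
q=\operatorname{Ric}(N,N)+\operatorname{Tr}\bigl((\nabla N)^2\bigr)-(\operatorname{div}N)^2\in L^1 .
$$
The product rule gives
$$
I(N,\varphi N)=\int_\Omega\bigl(d\varphi(Z)+q\varphi\bigr)\,dV. \tag{2.1.1}
$$
By the lemma, $\operatorname{div}Z=q$ in $\Omega$. Moreover $-\langle Z,N\rangle=\operatorname{div}N$ is the mean curvature $H_t$ of the level set $\{x^n=t\}$. Hence, for smooth $\varphi$ and almost every $t>0$,
$$
\int_{x^n=t}H_t\,\varphi\,dS=\int_{x^n>t}\bigl(d\varphi(Z)+q\varphi\bigr)\,dV.
$$
The mean curvatures of the level sets therefore have a weak limit as $t\to0$. This limit is the mean curvature of $\Sigma$:
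$$
\int_\Sigma H\varphi\,dS=I(N,\varphi N). \tag{2.1.2}
$$
It is the classical mean curvature when $g\in C^1$, and $H$ enters the proof in [AKKLT, §2.2] as just such a limit. Some interpretation of this kind is needed, since $\partial_ng$ need not have a trace when $g\in H^{1,p}$. As $H$ is bounded, (2.1.2) extends to all compactly supported $\varphi\in\mathcal E$.

A change of coordinates of class $C^1\cap H^{2,2}$ preserves $\mathcal E$, and $\nabla X$ transforms as a tensor. Thus Lemma 2.1.1 persists in the new coordinates, with the transformed bounded tensor $\operatorname{Ric}$. If the change preserves $\Sigma$, the old and new fields $N$ agree on $\Sigma$. The lemma then shows that (2.1.2) also persists, with the same $H$.

The lemma and its invariance hold equally for $(\Sigma,h)$, with compactly supported fields.

### §2.2: Boundary harmonic coordinates

Put $a^{jk}=\sqrt{\det g}\,g^{jk}$. We use the classical Schauder theorem for $\operatorname{div}(a\nabla u)=\operatorname{div}f$ with $a,f\in C^\sigma$. The Dirichlet problem on a smooth domain, with $C^{1+\sigma}$ data, is solvable in $C^{1+\sigma}$ with the corresponding estimate, and this regularity is local [GT, §8.11].

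**Lemma 2.2.1.** *Boundary harmonic coordinates exist near each point of $\Sigma$. Any such system satisfies $u^j\in C^{1+\sigma}\cap H^{2,2}$ and $v^\alpha\in H^{2,2}(\Sigma)$.*

*Proof.* After an affine change preserving $\mathbb R^n_+$ and a rescaling of $g$, the point is $0$ and $\|g-\delta\|_{C^\sigma(D_2)}\le\varepsilon$. Solve $\Delta_hv^\alpha=0$ in the unit ball of $\Sigma$, with boundary values $x^\alpha$. Regard $v^\alpha$ as independent of $x^n$, and put $v^n=x^n$. Then solve $\Delta u^j=0$, with boundary values $v^j$, in a smooth domain lying between $D_{1/2}$ and $D_1$. The Schauder estimate, applied twice, gives $\|u-x\|_{C^{1+\sigma}}\le C\varepsilon$. For small $\varepsilon$, $u$ is a coordinate system near $0$.

Any boundary harmonic system is $C^{1+\sigma}$, again by two applications of the Schauder theorem.

For the $H^{2,2}$ assertions, suppose that $u$ is Lipschitz and harmonic, and equals $\psi\in H^{2,2}$ on $\Sigma$. A tangential difference quotient $\partial^\tau$, with step $\tau$, satisfies
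$$
\operatorname{div}\bigl(a\nabla\partial^\tau(u-\psi)\bigr)=-\operatorname{div}\bigl(a\nabla\partial^\tau\psi+(\partial^\tau a)\nabla u(\cdot+\tau)\bigr).
$$
The field on the right is bounded in $L^2$, so the local energy estimate gives $\partial_\alpha\nabla u\in L^2$. Hence the tangential derivatives of $a^{jk}\partial_ku$ lie in $L^2$. By the equation, so does $\partial_n(a^{nk}\partial_ku)$. Thus $a^{nk}\partial_ku\in H^{1,2}\cap L^\infty$, and solving for $\partial_nu$ gives $u\in H^{2,2}$.

Apply this argument first to $v^\alpha$ on $\Sigma$, where there is no boundary. Then apply it to $u^j$, with $\psi=v^j(x')$ for $j<n$ and $\psi=0$ for $j=n$. ∎

In the new coordinates $g^{jk}=\langle du^j,du^k\rangle$, and similarly for $h$. So (2.0.1) is preserved, and so are Lemma 2.1.1 and (2.1.2). From now on we assume that $x^1,\dots,x^n$ are boundary harmonic. In particular,
$$
\partial_ja^{jk}=0. \tag{2.2.1}
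$$

### §2.3: Proof of Theorem 2.1

Let $\mathcal Q$ denote any function bounded by $C(1+|\nabla g|^2)$. Apply Lemma 2.1.1 to $X=\nabla x^i$ and $Y=\varphi\nabla x^\ell$, with $\varphi\in C_0^\infty(\Omega)$, and symmetrize in $i,\ell$. Since $\operatorname{div}X=0$ and
$$
\nabla_{\nabla x^i}\nabla x^\ell+\nabla_{\nabla x^\ell}\nabla x^i=\nabla g^{i\ell},
$$
we obtain the weak form of (1.0.1). By the chain rule, every smooth function $\Phi$ of the matrix $g$ then satisfies
$$
\partial_j\bigl(a^{jk}\partial_k\Phi(g)\bigr)=\mathcal Q\quad\text{in }\Omega. \tag{2.3.1}
$$
Proposition 2.2, with $U=g$, now gives the interior assertion. The same reasoning on $(\Sigma,h)$ gives $h\in C^2_*(\Sigma)$.

To reach the boundary, introduce
$$
\gamma_{\alpha\beta}=g_{\alpha\beta},\qquad \lambda=\tfrac12\log g^{nn},\qquad b^\alpha=g^{\alpha n}/g^{nn}.
$$
The metric is a smooth function of these, because
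$$
g^{\alpha\beta}=\gamma^{\alpha\beta}+g^{nn}b^\alpha b^\beta,\qquad \sqrt{\det g}=e^{-\lambda}\sqrt{\det\gamma}, \tag{2.3.2}
$$
where $(\gamma^{\alpha\beta})$ is the inverse of $(\gamma_{\alpha\beta})$. Below, $\varphi$ is smooth with compact support in $\overline\Omega$.

*The tangential metric.* We have $\gamma=h$ on $\Sigma$, and by (2.3.1),
$$
\int a^{jk}\partial_k\gamma_{\alpha\beta}\,\partial_j\varphi=\int\mathcal Q\varphi\qquad\text{whenever }\varphi|_\Sigma=0. \tag{2.3.3}
$$

*The lapse.* Since $N=e^{-\lambda}\nabla x^n$, $|\nabla x^n|=e^\lambda$ and $\Delta x^n=0$,
$$
\operatorname{div}N=-N\lambda,\qquad \nabla_NN=\nabla\lambda-(N\lambda)N.
$$
Thus $Z=\nabla\lambda$. The function $G=H\sqrt{\det h}$ of $x'$ is Lipschitz, and $\int_\Sigma G\varphi\,dx'=-\int_\Omega G\,\partial_n\varphi\,dx$. So (2.1.1)–(2.1.2) say that
$$
\int\bigl(a^{jk}\partial_k\lambda+G\delta^j_n\bigr)\,\partial_j\varphi=\int\mathcal Q\varphi\qquad\text{for all }\varphi. \tag{2.3.4}
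$$

*The shift.* Put $m^{\alpha\beta}=\sqrt{\det g}\,\gamma^{\alpha\beta}$. By (2.3.2), this is a smooth function of $\gamma$ and $\lambda$ alone, and
$$
a^{n\alpha}=a^{nn}b^\alpha,\qquad a^{\beta\alpha}=a^{\beta n}b^\alpha+m^{\alpha\beta}.
$$
Taking the divergence and using (2.2.1) on both sides, we get
$$
a^{nk}\partial_kb^\alpha+\partial_\beta m^{\alpha\beta}=0\quad\text{a.e. in }\Omega. \tag{2.3.5}
$$
Define $T^{n\alpha}=\partial_\beta m^{\alpha\beta}$ and $T^{\beta\alpha}=-\partial_nm^{\alpha\beta}$, so that $\partial_jT^{j\alpha}=0$ as a distribution. For each $\alpha$, the field $a^{jk}\partial_kb^\alpha+T^{j\alpha}$ has divergence $\mathcal Q\in L^1$ by (2.3.1). Its $n$th component is zero by (2.3.5).

Test this field against $\theta(x^n/t)\varphi$, where $\theta$ vanishes near $0$ and equals $1$ on $[1,\infty)$. The derivative of $\theta$ contributes nothing. Letting $t\to0$ gives
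$$
\int\bigl(a^{jk}\partial_kb^\alpha+T^{j\alpha}\bigr)\,\partial_j\varphi=\int\mathcal Q\varphi\qquad\text{for all }\varphi. \tag{2.3.6}
$$

Now set $U=(\gamma,\lambda,\varepsilon b)$ and multiply (2.3.6) by $\varepsilon$. Together, (2.3.3), (2.3.4) and (2.3.6) have the form (2.0.3), with
$$
V=\{\gamma=0\},\qquad \Psi=(h(x'),0,0),\qquad f=(0,-Ge_n,0).
$$
The coefficient $A$ is a smooth function of $U$. Its diagonal blocks are $(a^{jk})$. Its only other entries come from $\varepsilon T$, where $T$ is linear in $\nabla\gamma$ and $\nabla\lambda$. Hence
$$
A\xi\cdot\xi\ge(c-C\varepsilon)|\xi|^2,
$$
with $c>0$ and $C$ depending only on $n$ and the bounds for $g$ and $g^{-1}$. Fix $\varepsilon=c/(2C)$. Proposition 2.2 gives $U\in C^2_*$, with the stated bound.

Finally, $g$ is a smooth function of $U$, and multiplication by a Lipschitz function preserves $C^1_*$. Therefore $g\in C^2_*$. ∎

## 3. Geometric convergence

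Let $\mathcal M(R_0,i_0,S_0,d_0)$ be the class of smooth, compact, connected Riemannian $n$-manifolds with boundary satisfying
$$
|\operatorname{Ric}_M|,\ |\operatorname{Ric}_{\partial M}|\le R_0,\qquad \|H\|_{\operatorname{Lip}}\le S_0,\qquad \operatorname{diam}M\le d_0,
$$
together with the following injectivity conditions:

- $\partial M$ has injectivity radius at least $i_0$;
- $\exp_p$ is a diffeomorphism on the ball of radius $\min(i_0,\operatorname{dist}(p,\partial M))$;
- the normal exponential map is a diffeomorphism from $\partial M\times[0,2i_0)$ onto a collar.

**Theorem 3.1.** *Every sequence in $\mathcal M(R_0,i_0,S_0,d_0)$ has a subsequence $(M_k,g_k)$ for which there are a compact manifold with boundary $M$, a metric $g\in C^2_*$, and diffeomorphisms $F_k:M\to M_k$ such that $F_k^*g_k\to g$ in $C^r$ for every $r<2$.*

After a fixed dilation we may assume $i_0\ge1$ and $R_0,S_0\le1$. Further enlargement of the metric preserves these inequalities. In §§3.1–3.2, constants depend only on $n$.

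### §3.1: The metric in normal coordinates

At an interior point $p$, put $\rho(p)=\min(1,\operatorname{dist}(p,\partial M))$ and use geodesic normal coordinates. At a boundary point, put $\rho(p)=1$ and use normal coordinates of $\partial M$, extended along the normal geodesics, with $x^n$ the distance to $\partial M$. We call both kinds *normal charts*.

**Lemma 3.1.1.** *In the normal chart at $p$,*
$$
|g(x)-\delta|\le C\bigl(|x|/\rho(p)\bigr)^{1/2}\qquad\text{for }|x|\le\rho(p)/4.
$$

*Proof.* Dilate so that $\rho(p)=1$. Along a unit speed geodesic, in a parallel frame, the shape operators $S(t)$ of a family of parallel hypersurfaces satisfy $S'+S^2+R=0$, with $\operatorname{Tr}R\ge-1$. Take the trace, multiply by $\eta^2$, where $\eta(t_1)=0$, and integrate by parts over $[t_0,t_1]$. Since $2|\eta\eta'\operatorname{Tr}S|\le\frac12\eta^2|S|^2+2n\eta'^2$, we obtain
$$
\int\eta^2|S|^2\le2\eta(t_0)^2\operatorname{Tr}S(t_0)+\int\bigl(2\eta^2+4n\eta'^2\bigr). \tag{3.1.1}
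$$
We use this in two cases, each with $\eta=1$ on $[0,1/4]$.

For a geodesic normal to $\partial M$, take the hypersurfaces parallel to $\partial M$ and $t_0=0$, so that $\operatorname{Tr}S(0)=H\le1$. For a geodesic $\zeta$ with $\zeta(0)=p$ interior, take the spheres about $\zeta(-1/4)$. These are smooth for $-1/4<t<1/2$, and we choose $\eta$ compactly supported in that interval.

In both cases $\int_0^{1/4}|S|^2\le C$, so $\int_0^t|S|\le C\sqrt t$. The Jacobi matrix defined by $Y'=SY$, $Y(0)=I$ therefore satisfies
$$
|Y(t)^{\pm1}-I|\le C\sqrt t,\qquad 0\le t\le1/4.
$$
In the interior case, the symmetry of $S$ shows that
$$
J(t)=Y(t)\int_0^t(Y^{\mathsf T}Y)^{-1}\,ds
$$
is the Jacobi matrix with $J(0)=0$ and $J'(0)=I$. Thus $|J(t)/t-I|\le C\sqrt t$, which is the assertion, by the Gauss lemma.

In the boundary case, $g=dt^2+Y^{\mathsf T}hY$. Combine the bound on $Y$ with the interior case applied to $\partial M$. ∎

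Restricted to a radius $c\rho(p)$, with $c=c(n)$ small, the normal charts are uniformly bi-Lipschitz. So averages over balls in different normal charts are comparable, up to a fixed factor in the radius.

### §3.2: Harmonic charts of definite size

**Proposition 3.2.1.** *Each $p\in M$ is the center of a harmonic chart of radius $c\rho(p)$, boundary harmonic if $p\in\partial M$, with the following property. After the chart and the metric are rescaled to unit radius, $g$ and $g^{-1}$ are bounded in $C^2_*$ by a constant $C$.*

*Proof.* By Theorem 2.1, it suffices to bound $g$ and $g^{-1}$ in $C^\sigma$ for some $\sigma=\sigma(n)>0$.

Suppose first that $p\in\partial M$, and let $0<\varepsilon<1/10$. Dilate by a factor depending on $n$ and $\varepsilon$, so that $|g-\delta|\le\varepsilon$ on $D_3$ in the normal chart at $p$. Define $v^\alpha$ and $u^j$ by the Dirichlet problems in the proof of Lemma 2.2.1, now posed on $D_3\cap\partial M$ and $D_3$. The energy estimate gives
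$$
\|\nabla(v-x)\|_{L^2}+\|\nabla(u-x)\|_{L^2}\le C\varepsilon. \tag{3.2.1}
$$
For a unit vector $\xi\in\mathbb R^n$, put
$$
w=\xi\cdot u,\qquad \mu=|\nabla w|_g,\qquad \omega(y,r)=\inf_{t\in\mathbb R}\|\mu-t\|_{y,r}.
$$
Since $\mu$ is a scalar, we may estimate $\omega(y,r)$ in the normal chart at $y$. We claim that
$$
\omega(y,r)\le Cr^\sigma\quad\text{for }y\in D_1,\ r\le1,\qquad \sigma=\frac1{8n+8}, \tag{3.2.2}
$$
with $C$ independent of $\varepsilon$.

Let $z\in D_1\cap\partial M$. In the normal chart at $z$, apply Lemma 4.3.1 first to the harmonic function $w|_{\partial M}$. Apply it then to $w$, taking for $\psi$ the extension of $w|_{\partial M}$ that is independent of $x^n$. By Lemma 3.1.1, $\mu$ differs from the Euclidean length of $\nabla w$ by at most $C|x|^{1/2}|\nabla w|$. Hence
$$
\omega(z,r)\le Cr^{1/4},\qquad \|\mu\|_{z,r}\le C,\qquad r\le2.
$$
(For $r$ bounded below, these estimates follow directly from (3.2.1).)

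Now let $y\in D_1$ lie at distance $d>0$ from the boundary, with nearest boundary point $z$. If $r\ge d$, then $D_r(y)\subset D_{2r}(z)$, and (3.2.2) follows. If $r\le d$, we have two bounds:
$$
\omega(y,r)\le C(d/r)^{n/2}d^{1/4},\qquad \omega(y,r)\le C(r/d)^{1/4}.
$$
The first comes from $D_r(y)\subset D_d(y)$. The second is Lemma 4.3.1 in the rescaled normal chart at $y$, since $\|\mu\|_{y,d}\le C$. Their geometric mean, with weights $1/(2n+2)$ and $(2n+1)/(2n+2)$, is (3.2.2).

By Campanato's criterion (§4.1), $\|\mu\|_{C^\sigma(D_{1/2})}\le C$. Also $\|\mu-1\|_{L^2}\le C\varepsilon$, by (3.2.1). We can therefore fix $\varepsilon=\varepsilon(n)$ so that $|\mu-1|\le1/10$ on $D_{1/2}$, for every $\xi$.

It follows that $u$ is a local diffeomorphism on $D_{1/2}$ which changes lengths by a factor in $[0.9,1.1]$. By the maximum principle, $u^n>0$ off the boundary. Normalize $u(0)=0$. Segments in $\mathbb R^n_+$ that start at $0$ and have length less than $1/4$ lift to curves too short to leave $D_{1/2}$. These lifts define a smooth Lipschitz right inverse $\phi:D_{1/4}\to M$ of $u$, which is a chart. In this chart $g^{jk}\xi_j\xi_k=\mu^2\circ\phi$, and the required $C^\sigma$ bound follows.

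For interior $p$, first dilate so that $\rho(p)=1$. Then proceed as above on a full ball, with boundary values $x^j$ for $u^j$. All points $y$ under consideration have $\rho(y)=1$, so Lemma 4.3.1 gives (3.2.2) at once. ∎

### §3.3: Proof of Theorem 3.1

The boundary charts of Proposition 3.2.1 cover a collar of fixed width, and outside any fixed collar $\rho$ is bounded below. So every point lies well inside a chart of definite radius, in which $g$ and $g^{-1}$ are uniformly bounded in $C^2_*$.

The classical compactness theorem now applies ([Ch]; [Pe, Theorem 11.3.6]). It states that connected manifolds of bounded diameter, covered in this way by charts with uniform $C^s$ bounds, have a subsequence converging in $C^r$ for all $r<s$. As it is usually stated without boundary, we recall the construction.

The diameter bound allows us to cover each $M_k$ by a fixed number of shrunken charts $\phi_{k,i}$. The transformation law for Christoffel symbols bounds the transition maps in $C^{r+1}$ for every $r<2$. Pass to a subsequence along which the metric coefficients, the distance functions and the transition maps converge. The limiting transition maps define a compact manifold $M$, with charts $\phi_i$ and a metric $g$.

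The maps $\phi_{k,i}\circ\phi_i^{-1}$ agree asymptotically in $C^{r+1}$ on overlaps. They are patched one chart at a time, by taking convex combinations in coordinates. The boundary causes no difficulty here, because $\mathbb R^n_+$ and its boundary are both convex. For large $k$ this produces diffeomorphisms $F_k$ with $F_k^*g_k\to g$ in $C^r$.

The uniform bound on second differences of $\nabla g_k$ passes to the limit, so $g\in C^2_*$. The limit charts are again harmonic or boundary harmonic. ∎

## 4. Auxiliary regularity results

Fix $V\subset\mathbb R^\nu$ as in §2. An $H^{1,2}$ function is *admissible* if its trace on $\{x^n=0\}$ takes values in $V$. Test functions on $D_r(x)$ satisfy the Poincaré inequality $\|\varphi\|_r\le Cr\|\nabla\varphi\|_r$.

### §4.1: Comparison with constant coefficients

Given a center $x\in\mathbb R^n_+$, a radius $R\le1$ and an exponent $\beta\le1$, put
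$$
[f]_\beta=\|f\|_R+\sup_{r\le R}\,r^{-\beta}\inf_{\deg P\le\beta}\|f-P\|_r .
$$
Here $P$ is a polynomial, and $P=0$ if $\beta<0$. We use two classical descriptions of function spaces, each with the corresponding bounds on norms.

- *Morrey's lemma* [Gi, Chapter III]. If $-1<\beta<0$ and $[\nabla u]_\beta$ is bounded locally uniformly in $x$, then $u\in C^{1+\beta}$.
- *Campanato's criterion* [Ca], [Tr]. If $0<\beta\le1$, then $[f]_\beta$ is bounded locally uniformly in $x$ if and only if $f\in C^\beta_*$.

Let $A_0$ be constant, with $A_0\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A_0|\le\Lambda$, and let $P$ be affine. Suppose $w$ is admissible and
$$
\int(A_0\nabla w-P)\cdot\nabla\varphi=0 \tag{4.1.1}
$$
for all test functions on $D_r(x)$. Then
$$
r^j\sup_{D_{r/2}(x)}|\nabla^{j+1}w|\le C\bigl(\|\nabla w\|_r+\|P\|_r\bigr),\qquad j=0,1,2. \tag{4.1.2}
$$
This is the usual constant coefficient estimate. Tangential difference quotients preserve admissibility, so repeated energy estimates bound all tangential derivatives of $\nabla w$ in $L^2$. The block $A_0^{nn}$ is invertible, so the system determines the remaining derivatives from these. Sobolev embedding then gives (4.1.2).

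**Lemma 4.1.1.** *Let $\beta\le1$, and let $W$ be admissible on $D_R(x)$. Suppose that for all $r\le R$ and all test functions on $D_r(x)$,*
$$
\Bigl|\int(A_0\nabla W-f)\cdot\nabla\varphi\Bigr|\le Kr^{n+\beta}\|\nabla\varphi\|_r .
$$
*Then*
$$
[\nabla W]_\beta\le CL,\qquad\text{where } L=K+[f]_\beta+\|\nabla W\|_R,
$$
*and $C$ depends only on $n,\nu,\Lambda,\beta,R$.*

*Proof.* Put $r_k=2^{-k}R$. Let $P_k$ be the best approximation to $f$ on $D_{r_k}$ of degree at most $\beta$. By the Lax–Milgram theorem, there is a solution $w_k$ of (4.1.1) on $D_{r_k}$, with $P=P_k$, such that $W-w_k$ lies in the $H^{1,2}$ closure of the test functions. Testing with $W-w_k$ gives
$$
\|\nabla(W-w_k)\|_{r_k}\le CLr_k^\beta. \tag{4.1.3}
$$
The difference $w_{k+1}-w_k$ solves (4.1.1) on $D_{r_{k+1}}$ with $P=P_{k+1}-P_k$, and
$$
\|\nabla(w_{k+1}-w_k)\|_{r_{k+1}}+\|P_{k+1}-P_k\|_{r_{k+1}}\le CLr_k^\beta.
$$
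Let $j$ be the least nonnegative integer greater than $\beta$. Apply (4.1.2) to $w_0$ and to these differences, and sum. Since $\beta<j$,
$$
\sup_{D_{r_{k+1}}}|\nabla^{j+1}w_k|\le CL\sum_{i\le k}r_i^{\beta-j}\le CLr_k^{\beta-j}.
$$
So on $D_{r_{k+1}}$, the function $\nabla w_k$ is within $CLr_k^\beta$ of its Taylor polynomial of degree $j-1$ (which is zero if $j=0$). Together with (4.1.3), this proves the lemma. ∎

### §4.2: Proof of Proposition 2.2

Put $W=U-\Psi$ and $e=(1+|\nabla U|^2)^{1/2}$. Suppose that $U$ is Hölder continuous with exponent $s\in(0,1]$, where $s=1$ means Lipschitz. We show that $[\nabla W]_{2s-1}$ is bounded, locally uniformly in $x$.

Let $\eta$ be any smooth real function with compact support in $D_r(x)$. Choose $y\in D_r(x)$, taking $y^n=0$ if such a point exists. Then $|W-W(y)|\le Cr^s$ on $D_r(x)$, and $\eta^2(W-W(y))$ is a limit of test functions, both uniformly and in $H^{1,2}$. Inserting it in (2.0.3) gives
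$$
\int\eta^2e^2\le C\int\bigl(\eta^2e+r^s|\eta||\nabla\eta|\,e+r^s\eta^2e^2\bigr).
$$
For small $r$ the last term can be absorbed. Young's and Poincaré's inequalities then give
$$
\int\eta^2e^2\le Cr^{2s}\int|\nabla\eta|^2. \tag{4.2.1}
$$

We use (4.2.1) twice. With a standard cutoff on $D_{2r}(x)$, it gives $\|e\|_r\le Cr^{s-1}$. With $\eta$ a component of a test function $\varphi$ on $D_r(x)$, it gives $\|e\varphi\|_r\le Cr^s\|\nabla\varphi\|_r$.

Now freeze the coefficients at $A_0=A(x)$, so that $|A-A_0|\le Cr^s$ on $D_r(x)$. By (2.0.3),
$$
\int\bigl(A_0\nabla W-(f-A_0\nabla\Psi)\bigr)\cdot\nabla\varphi=\int(A_0-A)\nabla U\cdot\nabla\varphi+\int F\cdot\varphi .
$$
By the Cauchy–Schwarz inequality, the right side is at most
$$
Cr^n\|e\|_r\bigl(r^s\|\nabla\varphi\|_r+\|e\varphi\|_r\bigr)\le Cr^{n+2s-1}\|\nabla\varphi\|_r
$$
in absolute value. Since $f-A_0\nabla\Psi\in C^1_*$, Lemma 4.1.1 bounds $[\nabla W]_{2s-1}$, as claimed.

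Start with $s=\frac23\,2^{-k}\le\sigma$. As long as $s<1/2$, Morrey's lemma lets us replace $s$ by $2s$, so we reach $s=2/3$. The next step gives $\nabla W\in C^{1/3}$, by Campanato's criterion, so $U$ is Lipschitz. One more step, with $s=1$, gives $\nabla W\in C^1_*$. Hence $U=W+\Psi\in C^2_*$. All constants depend only on the quantities listed in the proposition. ∎

### §4.3: A pointwise estimate for harmonic functions

This estimate is needed only in §3. We take $R=1$; other radii are reached by scaling.

**Lemma 4.3.1.** *Let $D_1(x)$ be a ball or a half-ball centered at $x$, and suppose $|a(y)-I|\le\Lambda|y-x|^{1/2}$. Let $u\in H^{1,2}$ solve $\operatorname{div}(a\nabla u)=0$ there. For a half-ball, assume $u=\psi$ on the flat part; for a ball, put $\psi=0$. Then*
$$
[\nabla u]_{1/4}+\sup_{r\le1}\|\nabla u\|_r\le CL,\qquad\text{where } L=\|\nabla u\|_1+[\nabla\psi]_{1/4}.
$$

*Proof.* Summing the differences of averages over dyadic balls gives $\|f\|_r\le C[f]_{1/4}$ for any $f$. In particular, $[\nabla\psi]_\beta\le CL$ for $\beta<0$.

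Suppose $\|\nabla u\|_r\le CLr^\beta$, with $\beta\le-1/4$. Apply Lemma 4.1.1 with
$$
V=\{0\},\qquad W=u-\psi,\qquad A_0=I,\qquad f=-\nabla\psi.
$$
The error term is $\int(I-a)\nabla u\cdot\nabla\varphi$, which is at most $CLr^{n+\beta+1/2}\|\nabla\varphi\|_r$ in absolute value. So we obtain $[\nabla u]_{\beta+1/2}\le CL$.

The supposition holds trivially for $\beta=-n/2-1/4$. After $n+1$ steps we reach the exponent $1/4$. ∎
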